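\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Hg}{H_{\gamma}}

\title[The Gross-Pitaevskii model with a moving impurity: short proofs]
{The Gross-Pitaevskii model with a moving impurity: short proofs of
well-posedness and orbital stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

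\begin{abstract}
We consider the Gross-Pitaevskii equation on the line with a repulsive delta
potential moving at constant speed. Antonelli and Caliaro proved that it is
globally well-posed in the energy space and that, below the critical velocity,
the stationary state with the larger minimal density is orbitally stable. We give
short, self-contained proofs of both theorems. The first needs neither the kernel
of the propagator nor more regular solutions. The second replaces the compactness
of minimizing sequences by the completion of a square, and shows in addition that
the distance to the orbit is bounded linearly by the initial distance.
\end{abstract}

\maketitle

\section{Introduction}

An obstacle dragged slowly through a superfluid feels no drag, while a fast one
sheds vortices or solitons. This transition was observed numerically in the
two-dimensional Gross-Pitaevskii equation by Frisch, Pomeau and Rica \cite{FPR}.
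Hakim \cite{Hakim} studied it on the line, where a point obstacle allows explicit
computations. In the frame of an impurity of strength $\gamma>0$ and velocity
$v\in\R$, the model reads
\begin{equation}\tag{GP-$\delta$}\label{GP}
i\partial_tu+\partial_x^2u-iv\partial_xu-\gamma\delta(x)u+(1-|u|^2)u=0,
\qquad |u|\to1\ \text{ as } |x|\to\infty .
\end{equation}
Antonelli and Caliaro \cite{AC} established two main theorems on \eqref{GP}, one
on the Cauchy problem and one on the stability of the superfluid flow. To our
knowledge, theirs are the only proofs available. The aim of this paper is to prove
both theorems by shorter and more elementary arguments. No result of \cite{AC} is
used. Beyond basic properties of Sobolev spaces, we rely only on the textbook
theory of the unitary group associated with a closed quadratic form, recalled in
Section \ref{sec:linear}.

\subsection{The Cauchy problem}
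Writing $u'=\partial_xu$, we set
\[
E_0(u)=\frac12\int_\R|u'|^2dx+\frac14\int_\R(1-|u|^2)^2dx,\qquad
E_\gamma(u)=E_0(u)+\frac\gamma2|u(0)|^2 .
\]
The energy space $\E=\{u\in H^1_{loc}(\R):E_0(u)<\infty\}$ carries the distance
\[
d_\infty(u,\tilde u)=\|u'-\tilde u'\|_{L^2}+\|u-\tilde u\|_{L^\infty}
+\bigl\||u|^2-|\tilde u|^2\bigr\|_{L^2}.
\]
For the equation without impurity, the Cauchy problem with non-zero conditions at
infinity was studied in \cite{Zhidkov,BS,Gerard,Gallo}. The static impurity, $v=0$,
was treated by Ianni, Le Coz and Royer \cite{ILR}. When $v\neq0$ the Hamiltonian
contains a momentum term. As in \cite{AC}, for $u_0\in\E$ and $u\in u_0+H^1(\R)$
we put
\[
P_{u_0}(u)=\frac12\Im\int_\R(\overline u-\overline{u}_0)(u+u_0)'dx,\qquad
K_{u_0}(u)=E_\gamma(u)-vP_{u_0}(u).
\]
Solutions are understood in the weak sense of Definition \ref{def:sol}. The
following statement contains \cite[Theorem 1.1]{AC}.

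\begin{theorem}\label{thm:cauchy}
Let $\gamma>0$ and $v\in\R$. For each $u_0\in\E$, equation \eqref{GP} has exactly
one solution $u\in C(\R,\E)$ with $u(0)=u_0$. It satisfies $u-u_0\in C(\R,H^1)$
and has the following properties.
\begin{itemize}
\item[i)] $K_{u_0}(u(t))=K_{u_0}(u_0)$ for all $t\in\R$.
\item[ii)] Given $R,T>0$, there is $C>0$ such that any two solutions with
$E_0(u_0),E_0(\tilde u_0)\le R$ satisfy
\[
d_\infty(u(t),\tilde u(t))\le C\,d_\infty(u_0,\tilde u_0),\qquad |t|<T.
\]
If moreover $u_0-\tilde u_0\in H^1$, then $u-\tilde u\in C(\R,H^1)$ and
\[
\|u(t)-\tilde u(t)\|_{H^1}\le C\|u_0-\tilde u_0\|_{H^1},\qquad |t|<T.
\]
\end{itemize}
\end{theorem}

The proofs in \cite{ILR,AC} use the kernel of the group generated by
$\Hg=-\partial_x^2+iv\partial_x+\gamma\delta$, and extend this group to $\E$ by
estimating oscillatory integrals. They then obtain the conservation of energy for
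a dense class of more regular data, for which persistence of regularity has to be
shown. We avoid both steps. In the equation for $u-u_0$, the only term that causes
difficulty is the source $\Hg u_0\in H^{-1}$. Since it does not depend on time,
one application of the resolvent turns it into a source in $H^1$ (Lemma
\ref{lem:linear}). The conservation of energy is then proved for all solutions at
once, by the classical device of averaging in time.

The remaining ingredients are known. The use of quadratic forms for a delta
potential is standard in $H^1$, see \cite{Cazenave,FOO}. The elementary estimates
of Lemma \ref{lem:E} are essentially those of \cite{ILR}. The Gr\"onwall argument
for $\|u-u_0\|_{L^2}$ in Lemma \ref{lem:apriori} is the one used in \cite{AC}, and
goes back to \cite{BS,Gallo}.

\subsection{Stationary solutions}
Let $0<v<\sqrt2$, $c=v/\sqrt2$ and $b=\sqrt{1-c^2}$. Hakim \cite{Hakim} and
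Mari\c{s} \cite{Maris} found that the time-independent solutions of \eqref{GP}
are, up to a constant phase, the functions $u(\cdot;\xi)=\rho e^{i\theta}$ with
\begin{equation}\label{profile}
\rho(x)^2=c^2+b^2\tanh^2\Bigl(\frac{b(|x|+\xi)}{\sqrt2}\Bigr),\qquad
\theta'=\frac v2\Bigl(1-\frac1{\rho^2}\Bigr),\qquad\theta(0)=0,
\end{equation}
where $\xi>0$ solves
\begin{equation}\label{matching}
\gamma=\sqrt2\,b^3\,\frac{\tanh(b\xi/\sqrt2)}{c^2+\sinh^2(b\xi/\sqrt2)}.
\end{equation}
The critical velocity $v_{cr}(\gamma)\in(0,\sqrt2)$ is the threshold below which
\eqref{matching} has two roots $0<\xi_2<\xi_1$. We write
$u_1=u(\cdot;\xi_1)=\rho_1e^{i\theta_1}$. Our argument uses only the formulas
\eqref{profile}--\eqref{matching} and the fact that there are two distinct roots.

Stability is measured by the distances
\[
d_A(u,\tilde u)=\|u'-\tilde u'\|_{L^2}+\|u-\tilde u\|_{L^\infty([-A,A])}
+\bigl\||u|^2-|\tilde u|^2\bigr\|_{L^2},\qquad A>0 .
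\]

\begin{theorem}\label{thm:stability}
Let $\gamma>0$ and $0<v<v_{cr}(\gamma)$. There exist $\delta_0,C>0$, depending only
on $v$ and $\gamma$, with the following property. If $A>0$ and $u_0\in\E$ satisfies
$d_A(u_0,u_1)\le\delta_0$, then the solution of \eqref{GP} with $u(0)=u_0$ obeys
\[
\sup_{t\in\R}\ \inf_{\phi\in\R}d_A(u(t),e^{i\phi}u_1)\le C(1+\sqrt A)\,d_A(u_0,u_1).
\]
In particular, $u_1$ is orbitally stable.
\end{theorem}

This is \cite[Theorem 1.5]{AC}, with a linear bound in place of the
$\varepsilon$--$\delta$ statement. The exchange of momentum considered in
\cite[Corollary 1.6]{AC} is bounded in the same way. On
$U_0=\{u\in\E:\inf|u|>0\}$, writing $u=\rho e^{i\theta}$, define
\[
\Pm(u)=\frac12\int_\R(\rho^2-1)\theta'dx,\qquad \K(u)=E_\gamma(u)-v\Pm(u).
\]

\begin{corollary}\label{cor:momentum}
In the setting of Theorem \ref{thm:stability}, $u(t)\in U_0$ and
$|\Pm(u(t))-\Pm(u_0)|\le C\,d_A(u_0,u_1)$ for all $t\in\R$.
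\end{corollary}

The proof of stability in \cite{AC} has three parts: the minimization of $\K$ at
fixed minimal density, taken from \cite{Maris}; the compactness of minimizing
sequences, along the lines of \cite{BGSa}; and the argument of Cazenave and Lions
\cite{CL}. We replace them by the estimate
\begin{equation}\label{key}
C^{-1}E_0(u/u_1)\le\K(u)-\K(u_1)\le C\,E_0(u/u_1),
\end{equation}
valid whenever $|u/u_1|$ is uniformly close to $1$. Since $E_0(u/u_1)$ is
comparable to the squared distance from $u$ to the orbit of $u_1$, stability
follows from the conservation of $\K$.

To prove \eqref{key} we write $\K(u)$ as a function $h$ of $|u(0)|$ plus a square,
in the manner of Bogomol'nyi \cite{Bog}. The function $h$ and the first order
equation for $\rho_1$ are due to Mari\c{s} \cite{Maris}. What we add is that the
square, if it is kept, controls the whole perturbation after one integration by
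parts. Dividing by the reference solution is a familiar device in Ginzburg-Landau
theory \cite{LM}. Coercivity estimates of a similar form are known for dark
solitons without impurity, where they rest on the spectral analysis of a quadratic
form; see for instance \cite{BGSm,KMM}. No such analysis is needed here.

\section{Preliminaries}

\subsection{Notation}
Function spaces are over $\R$, and $\|\cdot\|_p$ is the $L^p$ norm. We write
$\langle f,g\rangle=\int_\R\overline fg\,dx$ and use the same bracket for the
duality between $H^{-1}$ and $H^1$. The notation $X\lesssim Y$ means $X\le CY$
with $C$ depending only on $v$ and $\gamma$, and $X\simeq Y$ means
$X\lesssim Y\lesssim X$. Further dependence of a constant is shown by a subscript.
Continuity in $\E$ always refers to $d_\infty$. We set $F(u)=(1-|u|^2)u$, and we
recall that $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ for $f\in H^1$.

\subsection{Properties of the energy space}
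One lemma contains all that we need about $\E$.

\begin{lemma}\label{lem:E}
If $u\in\E$, then $|u(x)|\to1$ as $|x|\to\infty$, and
\begin{equation}\label{sup}
\bigl\||u|-1\bigr\|_\infty^2\le\sqrt2\,E_0(u).
\end{equation}
If $E_0(u),E_0(\tilde u),\|w\|_{H^1},\|\tilde w\|_{H^1}\le R$, then $u+w\in\E$ and
\begin{align}
E_0(u+w)&\le C_R,&
d_\infty(u+w,\tilde u+\tilde w)&\le
C_R\bigl(d_\infty(u,\tilde u)+\|w-\tilde w\|_{H^1}\bigr),\label{affine}\\
\|F(u)\|_{H^1}&\le C_R,&
\|F(u)-F(\tilde u)\|_{H^1}&\le C_R\,d_\infty(u,\tilde u).\label{F}
\end{align}
\end{lemma}

\begin{proof}
The function $f=|u|-1$ satisfies $|f|\le|1-|u|^2|$ and $|f'|\le|u'|$. Hence
$f\in H^1$ and $\|f\|_\infty^2\le\|1-|u|^2\|_2\|u'\|_2\le\sqrt2E_0(u)$. In
particular $\|u\|_\infty,\|\tilde u\|_\infty\le C_R$ in the second part of the
statement. To get \eqref{affine}, write $|u+w|^2=|u|^2+2\Re(\overline uw)+|w|^2$,
and use $H^1\subset L^2\cap L^\infty$ together with the boundedness of the product
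$L^\infty\times L^2\to L^2$. The bounds \eqref{F} follow from $F(1)=0$ and
\[
F(u)-F(\tilde u)=(|\tilde u|^2-|u|^2)u+(1-|\tilde u|^2)(u-\tilde u),\qquad
F(u)'=(1-2|u|^2)u'-u^2\overline u'.\qedhere
\]
\end{proof}

\section{The linear evolution}\label{sec:linear}

The purpose of this section is to recast \eqref{GP} as an equation in $H^1$ and to
solve its linear part. For $u\in H^1_{loc}$ with $u'\in L^2$, define
$\Hg u\in H^{-1}$ by
\[
\langle\Hg u,\phi\rangle=\langle u',\phi'\rangle+\langle ivu',\phi\rangle
+\gamma\overline{u(0)}\phi(0),\qquad\phi\in H^1 .
\]
Clearly
\begin{equation}\label{Hbound}
\|\Hg u\|_{H^{-1}}\lesssim\|u'\|_2+|u(0)|.
\end{equation}
On $H^1$ this form is bounded and Hermitian. With $\lambda=(1+v^2)/2$, Young's
inequality gives $\langle(\Hg+\lambda)w,w\rangle\ge\frac12\|w\|_{H^1}^2$. The form
of $\Hg+\lambda$ is therefore an equivalent scalar product on $H^1$, and
$\Hg+\lambda:H^1\to H^{-1}$ is an isomorphism.

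We recall the standard consequences; see \cite[Theorem VIII.15]{RS} and
\cite[Section 1.6]{Cazenave}. The form defines a self-adjoint operator in $L^2$
with form domain $H^1$. The group $e^{-it\Hg}$ is strongly continuous on $H^1$ and
preserves the equivalent scalar product. Let $I\ni0$ be an open interval and
$Y(I)=C(I,H^1)\cap C^1(I,H^{-1})$. For $y_0\in H^1$ and $f\in C(I,H^1)$, the problem
$i\partial_ty=\Hg y+f$, $y(0)=y_0$ has a unique solution in $Y(I)$, given by
Duhamel's formula, and
\begin{equation}\label{duhamel}
\|y(t)\|_{H^1}\lesssim\|y_0\|_{H^1}+\Bigl|\int_0^t\|f(s)\|_{H^1}ds\Bigr|.
\end{equation}
These facts are read off from the spectral theorem, which turns $\Hg+\lambda$ into
multiplication by a function $m\ge\frac12$, and $H^{\pm1}$ into $L^2$ spaces with
weights $m^{\pm1}$.

A source that is constant in time may be taken in $H^{-1}$.

\begin{lemma}\label{lem:linear}
Let $f_0\in H^{-1}$ and $f\in C(I,H^1)$. The problem $i\partial_tw=\Hg w+f_0+f$,
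$w(0)=0$ has a unique solution $w\in Y(I)$, and
\[
\|w(t)\|_{H^1}\lesssim(1+|t|)\|f_0\|_{H^{-1}}+\Bigl|\int_0^t\|f(s)\|_{H^1}ds\Bigr|.
\]
\end{lemma}

\begin{proof}
Let $k=(\Hg+\lambda)^{-1}f_0\in H^1$. In terms of $y=w+k$ the problem becomes
$i\partial_ty=\Hg y+(\lambda k+f)$, $y(0)=k$, to which \eqref{duhamel} applies.
\end{proof}

We adopt the same notion of solution as \cite{AC}.

\begin{definition}\label{def:sol}
A solution of \eqref{GP} on $I$ is a map $u\in C(I,\E)$ such that
$\frac d{dt}\langle iu,\phi\rangle=\langle\Hg u-F(u),\phi\rangle$ in
$\mathcal D'(I)$ for every Schwartz function $\phi$.
\end{definition}

\begin{lemma}\label{lem:w}
A map $u:I\to\E$ with $u(0)=u_0$ is a solution if and only if $w=u-u_0$ belongs to
$Y(I)$ and
\begin{equation}\label{eqw}
i\partial_tw=\Hg w+\Hg u_0-F(u_0+w).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a solution. By \eqref{F} and \eqref{Hbound},
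$\Hg u-F(u)\in C(I,H^{-1})$. Integrating in time, we find that
$w\in C^1(I,H^{-1})$ and that \eqref{eqw} holds. Since $w'\in C(I,L^2)$, we have
$w-w''\in C(I,H^{-1})$, that is, $w\in C(I,H^1)$. The converse follows from
\eqref{affine}.
\end{proof}

\section{Renormalized momentum and conserved energy}

We show here that $K_{u_0}$ is constant along every solution, and deduce the same
for $\K$ as long as the solution does not vanish.

\begin{proposition}\label{prop:energy}
If $u$ is a solution on $I$ with $u(0)=u_0$, then $K_{u_0}(u(t))=E_\gamma(u_0)$ for
all $t\in I$.
\end{proposition}

\begin{proof}
The map $w\mapsto K_{u_0}(u_0+w)$ is a continuous polynomial on the real Hilbert
space $H^1$. An integration by parts gives
$DP_{u_0}(u)\phi=\Im\int\overline\phi u'\,dx$, so that
\[
DK_{u_0}(u)\phi=\Re\langle\Hg u-F(u),\phi\rangle .
\]
Fix a compact interval $J\subset I$ and let $w=u-u_0$. For $t\in J$ and small
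$\tau>0$, set
\[
u_\tau(t)=u_0+\frac1\tau\int_t^{t+\tau}w(s)ds,\qquad
F_\tau(t)=\frac1\tau\int_t^{t+\tau}F(u(s))ds .
\]
Then $u_\tau-u_0\in C^1(J,H^1)$, and averaging \eqref{eqw} gives
$i\partial_tu_\tau=\Hg u_\tau-F_\tau$. Since
$\Re\langle i\partial_tu_\tau,\partial_tu_\tau\rangle=0$, we obtain
\[
\Bigl|\frac d{dt}K_{u_0}(u_\tau)\Bigr|
=\bigl|\Re\langle F_\tau-F(u_\tau),\partial_tu_\tau\rangle\bigr|
\le\|F_\tau-F(u_\tau)\|_{H^1}\|\partial_tu_\tau\|_{H^{-1}} .
\]
The last factor stays bounded as $\tau\to0$, because $w\in C^1(I,H^{-1})$. By Lemma
\ref{lem:E}, the functions $u_\tau-u$, $F_\tau-F(u)$ and $F(u_\tau)-F(u)$ tend to
$0$ in $H^1$, uniformly on $J$. Hence $K_{u_0}(u(t))$ is constant on $J$. Its value
at $t=0$ is $E_\gamma(u_0)$.
\end{proof}

\begin{corollary}\label{cor:K}
If $u(t)\in U_0$ for all $t$ in an interval $J\subset I$ containing $0$, then
$\K(u(t))=\K(u_0)$ on $J$.
\end{corollary}

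\begin{proof}
Write $u=u(t)=\rho e^{i\theta}$ and $u_0=\rho_0e^{i\theta_0}$. As
$\Im(\overline uu')=\rho^2\theta'$, we have pointwise
\[
(\rho^2-1)\theta'-(\rho_0^2-1)\theta_0'
-\Im\bigl[(\overline u-\overline u_0)(u+u_0)'\bigr]
=\bigl(\Im(\overline u_0u)-\theta+\theta_0\bigr)'.
\]
Since $u-u_0\in H^1$, the function $\overline u_0u$ tends to $1$ at $\pm\infty$, and
so its argument $\theta-\theta_0$ has limits in $2\pi\mathbf Z$. Integrating, we get
\[
\Pm(u(t))-\Pm(u_0)-P_{u_0}(u(t))\in\pi\mathbf Z .
\]
The left-hand side vanishes at $t=0$. It is continuous in $t$, because
$\Pm(u)=\frac12\int(|u|^2-1)\Im(u'/u)dx$ is continuous on $U_0$ for $d_\infty$. It
therefore vanishes on $J$, and $\K(u(t))=K_{u_0}(u(t))-v\Pm(u_0)=\K(u_0)$.
\end{proof}

\section{Global well-posedness}

This section contains the proof of Theorem \ref{thm:cauchy}. We start with an a
priori bound.

\begin{lemma}\label{lem:apriori}
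If $u=u_0+w$ is a solution on $I$ with $u(0)=u_0$ and $E_0(u_0)\le R$, then
\[
E_0(u(t))+\|w(t)\|_{H^1}^2\le C_Re^{C_R|t|},\qquad t\in I .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:energy},
\[
E_0(u)\le E_\gamma(u_0)+\frac{|v|}2\|w\|_2\bigl(\|u'\|_2+\|u_0'\|_2\bigr)
\le\frac12E_0(u)+C_R(1+\|w\|_2^2).
\]
Since $w'=u'-u_0'$, it follows that
\begin{equation}\label{byL2}
E_0(u)+\|w\|_{H^1}^2\le C_R(1+\|w\|_2^2).
\end{equation}
As $w\in Y(I)$, the identity
$\|w(s)\|_2^2-\|w(t)\|_2^2=\Re\langle w(s)-w(t),w(s)+w(t)\rangle$ shows that
$\frac d{dt}\|w\|_2^2=2\Re\langle\partial_tw,w\rangle$. We insert \eqref{eqw}. The
pairings $\langle\Hg w,w\rangle$ and $\langle(1-|u|^2)w,w\rangle$ are real and do
not contribute, whence
\[
\Bigl|\frac d{dt}\|w\|_2^2\Bigr|
=2\bigl|\Im\langle\Hg u_0-(1-|u|^2)u_0,w\rangle\bigr|
\le C_R\bigl(1+E_0(u)^{1/2}\bigr)\|w\|_{H^1}\le C_R(1+\|w\|_2^2).
\]
Gr\"onwall's lemma and \eqref{byL2} give the claim.
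\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
\emph{Uniqueness and dependence on the data.} Let $u=u_0+w$ and
$\tilde u=\tilde u_0+\tilde w$ be solutions on $I\subset(-T,T)$, with initial data
satisfying $E_0(u_0),E_0(\tilde u_0)\le R$. Apply Lemma \ref{lem:linear} to
$w-\tilde w$, with $f_0=\Hg(u_0-\tilde u_0)$ and $f=F(\tilde u)-F(u)$. By
\eqref{Hbound} and Lemmas \ref{lem:E} and \ref{lem:apriori},
\[
\|w(t)-\tilde w(t)\|_{H^1}\le C_{R,T}\,d_\infty(u_0,\tilde u_0)
+C_{R,T}\Bigl|\int_0^t\|w(s)-\tilde w(s)\|_{H^1}ds\Bigr|.
\]
Gr\"onwall's lemma yields
\begin{equation}\label{lip}
\|w(t)-\tilde w(t)\|_{H^1}\le C_{R,T}\,d_\infty(u_0,\tilde u_0),\qquad t\in I .
\end{equation}
This proves uniqueness and, by \eqref{affine}, the first estimate in ii). If
$u_0-\tilde u_0\in H^1$, then
$d_\infty(u_0,\tilde u_0)\le C_R\|u_0-\tilde u_0\|_{H^1}$ by \eqref{sup}. The rest
of ii) thus follows from \eqref{lip} and
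$u-\tilde u=(u_0-\tilde u_0)+(w-\tilde w)$.

\emph{Existence.} Let $E_0(u_0)\le R$ and $I=(-T,T)$ with $T\le1$. For
$w\in C(I,H^1)$, let $\Phi(w)$ be the function given by Lemma \ref{lem:linear} with
$f_0=\Hg u_0$ and $f=-F(u_0+w)$. In the norm $\|w\|=\sup_I\|w(t)\|_{H^1}$, Lemma
\ref{lem:E} gives
\[
\|\Phi(w)\|\le C_R+TC_{R,M},\qquad
\|\Phi(w)-\Phi(\tilde w)\|\le TC_{R,M}\|w-\tilde w\|
\qquad\text{if }\|w\|,\|\tilde w\|\le M .
\]
With $M=C_R+1$ and $TC_{R,M}\le\frac12$, the map $\Phi$ is a contraction of the
closed ball of radius $M$. By Lemma \ref{lem:w}, its fixed point provides a
solution, on an interval whose length depends only on $R$. By Lemma
\ref{lem:apriori}, $E_0(u(t))$ stays bounded on bounded time intervals. We can
therefore restart the construction with a uniform time step on any such interval,
and the solution is global. Finally, $u-u_0\in C(\R,H^1)$ by Lemma \ref{lem:w}, and
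i) is Proposition \ref{prop:energy}.
\end{proof}

\section{Stationary solutions}

From now on $0<v<v_{cr}(\gamma)$. Our goal in this section is the estimate
\eqref{key}. Let $\sigma(x)=\sign x$ and, for $r>c$,
\[
g(r)=\frac{(1-r^2)\sqrt{r^2-c^2}}{\sqrt2\,r^2},\qquad
j(r)=\frac v2\Bigl(1-\frac1{r^2}\Bigr).
\]
Since $v^2=2c^2$, these functions satisfy
\begin{equation}\label{gj}
r^2\bigl(g(r)^2+j(r)^2\bigr)=\tfrac12(1-r^2)^2 .
\end{equation}
Put $r_1=\rho_1(0)$. By \eqref{profile}, we have $c<r_1\le\rho_1<1$, and both
$1-\rho_1^2$ and $u_1'$ decay exponentially. In particular $u_1\in U_0$, and
$u/u_1\in\E$ for every $u\in\E$.

\begin{lemma}\label{lem:g}
We have
\begin{equation}\label{first}
\frac{u_1'}{u_1}=\sigma g(\rho_1)+ij(\rho_1)\quad\text{for }x\ne0,
\qquad 2g(r_1)=\gamma .
\end{equation}
Moreover, there is $r_*\in(c,r_1)$ such that $g'<0$ on $(r_*,\infty)$.
\end{lemma}

\begin{proof}
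For $\xi>0$, let $\rho$ be as in \eqref{profile} and
$y=b\tanh(b(|x|+\xi)/\sqrt2)=\sqrt{\rho^2-c^2}$. Then
$y'=\sigma(b^2-y^2)/\sqrt2=\sigma(1-\rho^2)/\sqrt2$, and so
$\rho'/\rho=yy'/\rho^2=\sigma g(\rho)$. Together with $\theta'=j(\rho)$, this gives
the first identity. At $x=0$,
\[
c^2+\sinh^2(b\xi/\sqrt2)=c^2+\frac{y^2}{b^2-y^2}=\frac{b^2\rho^2}{1-\rho^2},
\]
so that \eqref{matching} reads $\gamma=2g(\rho(0))$. Hence
$g(r_1)=g(r_2)=\gamma/2$, where $r_2=|u(0;\xi_2)|\in(c,r_1)$. By Rolle's theorem,
$g'(r_*)=0$ for some $r_*\in(r_2,r_1)$. Now
\[
g'(r)=\frac{v^2-r^2-r^4}{\sqrt2\,r^3\sqrt{r^2-c^2}},
\]
and the numerator is strictly decreasing.
\end{proof}

\subsection{A decomposition of the energy}
The energy $\K$ measures the failure of the first order equation in \eqref{first}.

\begin{lemma}\label{lem:square}
Let $u=\rho e^{i\theta}\in\E$ with $\inf\rho>c$. Then
\begin{equation}\label{square}
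\K(u)=h(\rho(0))+\frac12\int_\R\rho^2
\Bigl|\frac{u'}u-\sigma g(\rho)-ij(\rho)\Bigr|^2dx,
\qquad h(r)=\frac\gamma2r^2+2\int_r^1s\,g(s)ds .
\end{equation}
\end{lemma}

\begin{proof}
Using $u'/u=\rho'/\rho+i\theta'$ and \eqref{gj}, we expand
\[
\frac{\rho^2}2\Bigl|\frac{u'}u-\sigma g(\rho)-ij(\rho)\Bigr|^2
=\frac12|u'|^2+\frac14(1-\rho^2)^2-\frac v2(\rho^2-1)\theta'
-\sigma\rho g(\rho)\rho' .
\]
Each term is integrable, since $|\rho g(\rho)|\le|1-\rho^2|$. The first three
integrate to $E_0(u)-v\Pm(u)$. As $\rho\to1$ at $\pm\infty$, the integral of
$\sigma\rho g(\rho)\rho'$ over each half-line equals $\int_{\rho(0)}^1s\,g(s)ds$.
\end{proof}

\subsection{Coercivity}
We fix $\eta\in(0,1)$ such that $(1-\eta)r_1>r_*$. The monotonicity of $g$ now
takes care of both terms in \eqref{square}.

\begin{proposition}\label{prop:coercive}
Let $u\in\E$ and $z=u/u_1$. If $\||z|-1\|_\infty\le\eta$, then $u\in U_0$ and
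\[
\K(u)-\K(u_1)\simeq E_0(z).
\]
\end{proposition}

\begin{proof}
Write $z=e^{a+i\varphi}$ with $a,\varphi\in H^1_{loc}$ real. Since
$|a|\simeq|1-|z|^2|$ and $|a'+i\varphi'|\simeq|z'|$, we have $a\in H^1$ and
\begin{equation}\label{E0z}
E_0(z)\simeq\|a\|_{H^1}^2+\|\varphi'\|_2^2 .
\end{equation}
Both $\rho_1$ and $\rho=|u|=\rho_1e^a$ take values in $[(1-\eta)r_1,2]$. On this
compact subinterval of $(r_*,\infty)$ we have $-g'\simeq1$ and $|j'|\lesssim1$.
The difference $\rho-\rho_1$ has the sign of $a$, and $|\rho-\rho_1|\simeq|a|$. By
the mean value theorem, $G=g(\rho_1)-g(\rho)$ and $B=j(\rho_1)-j(\rho)$ therefore
satisfy
\begin{equation}\label{GB}
aG\simeq a^2,\qquad |G|+|B|\lesssim|a|.
\end{equation}
For the same reason, and because $\gamma=2g(r_1)$,
\[
h(\rho(0))-h(r_1)=2\int_{r_1}^{\rho(0)}r\bigl(g(r_1)-g(r)\bigr)dr\simeq a(0)^2 .
\]
By \eqref{first} and \eqref{square}, $\K(u_1)=h(r_1)$. Moreover
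$u'/u=u_1'/u_1+a'+i\varphi'$, so that
\[
\frac{u'}u-\sigma g(\rho)-ij(\rho)=(a'+\sigma G)+i(\varphi'+B).
\]
Thus \eqref{square} gives $\K(u)-\K(u_1)\simeq D^2$, where $D\geq0$ is defined by
\[
D^2=a(0)^2+\|a'+\sigma G\|_2^2+\|\varphi'+B\|_2^2 .
\]
The bound $D^2\lesssim E_0(z)$ follows from \eqref{E0z} and \eqref{GB}. For the
opposite bound, note that $\int_\R\sigma aa'dx=-a(0)^2$. Hence
\[
\|a\|_2^2\lesssim\int_\R aG\,dx=a(0)^2+\int_\R\sigma a\,(a'+\sigma G)dx
\le D^2+D\|a\|_2 ,
\]
and so $\|a\|_2\lesssim D$. Then
$\|a'\|_2+\|\varphi'\|_2\le2D+\|G\|_2+\|B\|_2\lesssim D$, and \eqref{E0z} concludes
the proof.
\end{proof}

\section{\texorpdfstring{Orbital stability of $u_1$}{Orbital stability of u1}}

It remains to compare $E_0(u/u_1)$ with the distance from $u$ to the orbit of
$u_1$. The implicit constants below do not depend on $A$.

\begin{lemma}\label{lem:distance}
For $u\in\E$, $z=u/u_1$ and $A>0$,
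\[
E_0(z)^{1/2}\lesssim\inf_{\phi\in\R}d_A(u,e^{i\phi}u_1)
\lesssim(1+\sqrt A)\,E_0(z)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $N(f)=\|f'\|_2+\|f\|_{L^\infty([-A,A])}$, so that
$|f(x)|\le(1+|x|^{1/2})N(f)$. If $m$ is $u_1$ or $1/u_1$, then $m$ is bounded and
$m'$ decays exponentially. Hence
\[
N(mf)\le\bigl(\|m\|_\infty+\|(1+|x|^{1/2})m'\|_2\bigr)N(f)\lesssim N(f).
\]
It follows that $N(u-e^{i\phi}u_1)\simeq N(z-e^{i\phi})$. Since also
$|u|^2-|u_1|^2=\rho_1^2(|z|^2-1)$, we obtain
\[
d_A(u,e^{i\phi}u_1)\simeq\|z'\|_2+\bigl\|1-|z|^2\bigr\|_2
+\|z-e^{i\phi}\|_{L^\infty([-A,A])}.
\]
The sum of the first two terms is comparable to $E_0(z)^{1/2}$. If $\phi$ is chosen
so that $z(0)=|z(0)|e^{i\phi}$, the third is at most
$\bigl||z(0)|-1\bigr|+\sqrt A\,\|z'\|_2\lesssim(1+\sqrt A)E_0(z)^{1/2}$, by
\eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Set $\delta=d_A(u_0,u_1)$, $z(t)=u(t)/u_1$ and $\mu(t)=\||z(t)|-1\|_\infty$. The
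function $\mu$ is continuous, and $\mu(0)^2\lesssim E_0(z(0))\lesssim\delta^2$ by
\eqref{sup} and Lemma \ref{lem:distance}. Suppose that $\mu\le\eta$ on the closed
interval between $0$ and $t$. Then \eqref{sup}, Proposition \ref{prop:coercive} and
Corollary \ref{cor:K} give
\begin{equation}\label{chain}
\mu(t)^2\lesssim E_0(z(t))\lesssim\K(u(t))-\K(u_1)=\K(u_0)-\K(u_1)
\lesssim E_0(z(0))\lesssim\delta^2 .
\end{equation}
Choose $\delta_0\in(0,1]$ so small that, for $\delta\le\delta_0$, these bounds imply
$\mu(0)\le\eta/2$ and $\mu(t)\le\eta/2$. By continuity, $\mu$ never reaches $\eta$,
and \eqref{chain} holds for all $t\in\R$. The theorem follows from the upper bound
in Lemma \ref{lem:distance}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:momentum}]
We have just seen that $u(t)\in U_0$ for all $t$. By Corollary \ref{cor:K},
\[
v\bigl(\Pm(u(t))-\Pm(u_0)\bigr)=E_\gamma(u(t))-E_\gamma(u_0).
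\]
Let $d(t)=\inf_\phi d_1(u(t),e^{i\phi}u_1)$. By \eqref{chain} and Lemma
\ref{lem:distance}, $d(t)\lesssim\delta\le1$. The energy $E_\gamma$ is invariant
under constant phase shifts, so expanding its three squares gives
$|E_\gamma(u(t))-E_\gamma(u_1)|\lesssim d(t)+d(t)^2\lesssim\delta$. We conclude by
using this bound at times $t$ and $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Antonelli and M. Caliaro, \emph{On the Gross-Pitaevskii model with
a moving impurity: Cauchy problem and superfluidity criterion}, arXiv:2607.07115
(2026).

\bibitem{BGSa} F. B\'ethuel, P. Gravejat and J.-C. Saut, \emph{Existence and
properties of travelling waves for the Gross-Pitaevskii equation}, Contemp. Math.
473, Amer. Math. Soc., 2008, pp. 55--103.

\bibitem{BGSm} F. B\'ethuel, P. Gravejat and D. Smets, \emph{Stability in the
energy space for chains of solitons of the one-dimensional Gross-Pitaevskii
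equation}, Ann. Inst. Fourier, 64 (2014), pp. 19--70.

\bibitem{BS} F. B\'ethuel and J.-C. Saut, \emph{Travelling waves for the
Gross-Pitaevskii equation I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor., 70 (1999),
pp. 147--238.

\bibitem{Bog} E. B. Bogomol'nyi, \emph{The stability of classical solutions},
Soviet J. Nuclear Phys., 24 (1976), pp. 449--454.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves
for some nonlinear Schr\"odinger equations}, Comm. Math. Phys., 85 (1982),
pp. 549--561.

\bibitem{FPR} T. Frisch, Y. Pomeau and S. Rica, \emph{Transition to dissipation in
a model of superflow}, Phys. Rev. Lett., 69 (1992), pp. 1644--1647.

\bibitem{FOO} R. Fukuizumi, M. Ohta and T. Ozawa, \emph{Nonlinear Schr\"odinger
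equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 25
(2008), pp. 837--845.

\bibitem{Gallo} C. Gallo, \emph{The Cauchy problem for defocusing nonlinear
Schr\"odinger equations with non-vanishing initial data at infinity}, Comm. Partial
Differential Equations, 33 (2008), pp. 729--771.

\bibitem{Gerard} P. G\'erard, \emph{The Cauchy problem for the Gross-Pitaevskii
equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 23 (2006), pp. 765--779.

\bibitem{Hakim} V. Hakim, \emph{Nonlinear Schr\"odinger flow past an obstacle in
one dimension}, Phys. Rev. E, 55 (1997), pp. 2835--2845.

\bibitem{ILR} I. Ianni, S. Le Coz and J. Royer, \emph{On the Cauchy problem and the
black solitons of a singularly perturbed Gross-Pitaevskii equation}, SIAM J. Math.
Anal., 49 (2017), pp. 1060--1099.

\bibitem{KMM} M. Kowalczyk, J. Mederski and I. Miranda, \emph{Global well-posedness
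and orbital stability of the Gross-Pitaevskii branch in a coupled defocusing
Schr\"odinger system}, arXiv:2610.24261 (2026).

\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg-Landau type energy with
discontinuous constraint}, J. Anal. Math., 77 (1999), pp. 1--26.

\bibitem{Maris} M. Mari\c{s}, \emph{Stationary solutions to a nonlinear
Schr\"odinger equation with potential in one dimension}, Proc. Roy. Soc. Edinburgh
Sect. A, 133 (2003), pp. 409--437.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I:
Functional Analysis}, revised ed., Academic Press, 1980.

\bibitem{Zhidkov} P. E. Zhidkov, \emph{Korteweg-de Vries and Nonlinear
Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Mathematics 1756,
Springer, 2001.

\end{thebibliography}
\end{document}
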